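\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\E{\boldsymbol{\eps}}
\def\vk{\varkappa}
\def\R{\mathbb{R}}
\def\U{\mathcal{U}}
\def\En{\mathcal{E}}

\title[Coexistence by direct comparison]{Coexistence of competing
species by direct comparison of energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the coexistence theorems of Conti and Felli for
global minimizers of $k$ competing species with different density
scales. In an arbitrary bounded domain, one fixed test function shows
that every species survives. In a domain with a corner, one truncation
shows that two species survive, uniformly in the growth and competition
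rates.
\end{abstract}

\maketitle

\section{Introduction}

Consider $k$ populations in a bounded region $\Omega\subset\R^N$, with
densities $U=(u_1,\dots,u_k)$ vanishing on $\partial\Omega$. Given
internal potentials $F_i$ and a growth rate $\lambda>0$, their free
energy is
\[
\En(U)=\sum_{i=1}^k\int_\Omega
\Big(\frac12|\nabla u_i|^2-\lambda F_i(u_i)\Big)\,dx .
\]
Competition can be modelled by adding an interaction energy
$\vk\int_\Omega H(U)$, which leads to an elliptic system. It can also be
modelled by requiring $u_iu_j=0$ for $i\ne j$, which leads to the
optimal partition problem of Conti, Terracini and Verzini \cite{ctv}. In
both settings one asks whether a state of least energy can contain
several species.

Segregated coexistence states were constructed in \cite{cf08,cf09} in
domains made of $k$ chambers joined by thin channels, and recently in
\cite{kw} for species whose favourable habitats are far apart. In
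\cite{cf}, Conti and Felli showed that a difference in density scales
can produce coexistence in \emph{global} minimizers. Their main result
\cite[Theorem 2.1]{cf} says that, in any bounded domain, all $k$ species
are present if $k-1$ of them have scales that are small in terms of
$\lambda/\vk$. Following an idea of Sweers \cite{sw}, they also showed
that in a domain with a corner two species survive, even under
segregation \cite[Theorems 2.3 and 2.4]{cf}. This note gives simpler
proofs of these three results. We know of no earlier proofs other than
those in \cite{cf}.

The original proof of the main theorem studies the one-species minimum
levels as $\lambda\to\infty$, deduces a quantitative bound on the energy
of $u_1$, and then supplies each missing species with a small spatial
copy of $u_1$. None of these steps is needed. Minimizers take values in
a thin box around the first coordinate axis, and $H$ is small on the
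whole box. So any missing species, the first one included, can be
supplied by a multiple of one fixed function, while the other components
stay as they are. This also lowers the threshold for $\lambda$ to the
first Dirichlet eigenvalue (Theorem \ref{th:system}). Test functions
rescaled in amplitude occur already in \cite[Lemma 3.1]{cf}, where they
serve to compute the limits of the minimum levels.

For the corner, the argument of \cite{cf} combines the equation for
$u_1$, a pointwise comparison with a quadratic barrier, a smooth cut-off
and an estimate of boundary integrals. We keep the corner mechanism of
\cite{sw,cf} and a variant of the barrier in \cite[Lemma 3.3]{cf}, but
use the barrier itself to truncate $u_1$. Competitors of this kind go
back to the nondegeneracy argument of Alt and Caffarelli \cite{ac}. The
resulting inequality (Lemma \ref{l:trunc}) holds for every nonnegative
function, so no equation is involved. It gives Theorems
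\ref{th:partition} and \ref{th:limit} with constants independent of both
$\lambda$ and $\vk$.

The proofs use only the basic facts on $H^1_0$: the Poincar\'e
inequality, Rellich's theorem and the rules for truncating Sobolev
functions.

\section{Assumptions and main results}

Throughout, $k,N\ge2$, $\Omega\subset\R^N$ is a nonempty bounded open
set with first Dirichlet eigenvalue $\lambda_1(\Omega)$, and
$X=[H^1_0(\Omega)]^k$. The parameters are $\lambda>0$, $\vk\ge0$ and
$\E=(\eps_2,\dots,\eps_k)\in(0,1)^{k-1}$. We write
$\bar\eps=\max_i\eps_i$.

\medskip\noindent{\bf Assumptions on the growth terms.}
We fix a continuous function $g:\R\to\R$ with primitive
$G(t)=\int_0^tg$, and always assume:
\begin{itemize}
\item[(F1)] $g=0$ on $(-\infty,0]$, and $g(t)/t\to1$ as $t\to0^+$;
\item[(F2)] for some $\beta>0$, $g\ge0$ on $(0,\beta)$ and $g<0$ on
$(\beta,\infty)$;
\item[(F3)] $\alpha:=G(\beta)>0$.
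\end{itemize}
Thus $G\le\alpha$ on $\R$, and $M:=\max_\R g$ is finite and positive.
The potentials are
\[
F_1=G,\qquad F_i(s)=\frac1k\,G\Big(\frac{s}{a_i}\Big),\quad
a_i=\frac{\eps_i}{\sqrt k}\qquad(i\ge2),
\]
and $f_i=F_i'$ are the growth terms of \cite{cf}. We put $a_1=1$,
$\beta_i=a_i\beta$ and
\[
K=[0,\beta_1]\times\dots\times[0,\beta_k].
\]

\medskip\noindent{\bf Assumptions on $H$.}
The interaction is a function $H\in C^1(\R^k)$. Each statement specifies
which of the following conditions it needs.
\begin{itemize}
\item[(H0)] $H(t,0,\dots,0)=0$ for $0\le t\le\beta$.
\item[(H1)] $H\ge0$.
\item[(H2)] $s_i\,\partial_iH(s)\ge0$ for all $s$ and $i$.
\item[(H3)] $H$ vanishes on the coordinate axes. Moreover,
$\partial_iH(s)=0$ only if $s_i=0$ or $s_j=0$ for every $j\ne i$.
\end{itemize}
Condition (H0) is a special case of (H3). The model is
$H(s)=\sum_{i<j}s_i^2s_j^2$.

Omitting the parameters from the notation, we set
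\[
J_i(u)=\int_\Omega\Big(\frac12|\nabla u|^2-\lambda F_i(u)\Big),\qquad
\En(U)=\sum_{i=1}^kJ_i(u_i),\qquad
I(U)=\En(U)+\int_\Omega\vk H(U).
\]
Under (H1) all these functionals take values in $(-\infty,+\infty]$. The
system associated with $I$ is
\begin{equation}\label{eq:system}
-\Delta u_i=\lambda f_i(u_i)-\vk\,\partial_iH(U)\ \text{ in }\Omega,
\qquad u_i\in H^1_0(\Omega),\qquad i=1,\dots,k.
\end{equation}

\begin{theorem}\label{th:system}
Assume (H0)--(H2) and fix any $\lambda_0>\lambda_1(\Omega)$. There is
$c=c(\lambda_0,\Omega,k,g,H)>0$ such that the following holds whenever
$\lambda>\lambda_0$, $\vk\ge0$ and
\[
\bar\eps<\eps_{\lambda,\vk}:=\min\{1,\,c\lambda/\vk\}
\qquad(\eps_{\lambda,0}:=1).
\]
The functional $I$ attains its minimum on $X$. Every minimizer $U$ is a
weak solution of \eqref{eq:system}, and
\[
0\le u_i\le\beta_i,\qquad u_i\not\equiv0\qquad\text{for all }i=1,\dots,k.
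\]
\end{theorem}

In particular $\eps_{\lambda,\vk}$ is a function of $\lambda/\vk$ which
tends to zero with this ratio, as in \cite[Theorem 2.1]{cf}.

\begin{remark}\label{rem:H0}
The statement of \cite[Theorem 2.1]{cf} lists only (H1) and (H2).
However, (H3) is among the standing assumptions of that paper, and Step 2
of the proof there uses its consequence $I(u,0,\dots,0)=J_1(u)$. Some
such condition is necessary. Indeed, $H(s)=s_1^2$ satisfies (H1) and
(H2). If $\vk\ge\lambda\sup_{t\ne0}G(t)/t^2$, which is finite, then
\[
I(U)\ge I(0,u_2,\dots,u_k)+\frac12\int_\Omega|\nabla u_1|^2 ,
\]
so every minimizer has $u_1\equiv0$, whatever $\E$ is. This is the only
conclusion that can fail without (H0); see Remark \ref{rem:after}.
\end{remark}

We turn to the segregated states
\[
\U=\{U\in X:\ u_i\ge0\text{ and }u_iu_j=0\text{ a.e., for }i\ne j\}.
\]

\medskip\noindent{\bf Description of the domain.}
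Write $x=(x_1,x')\in\R\times\R^{N-1}$. In the next two theorems we
suppose that, for some $m>1$ and $\delta_0\in(0,1)$,
\begin{itemize}
\item[(D1)] $m|x'|\le x_1\le1$ for all $x\in\Omega$;
\item[(D2)] $\delta\Omega\subset\Omega$ for $0<\delta<\delta_0$.
\end{itemize}
No regularity of $\partial\Omega$ is required.

\begin{theorem}\label{th:partition}
Assume (D1)--(D2). There are $\lambda_0,\eps_0>0$, depending only on
$\Omega$, $k$ and $g$, with the following property. If
$\lambda>\lambda_0$ and $\bar\eps<\eps_0$, then $\En$ attains its
minimum on $\U$, and every minimizer satisfies
\begin{equation}\label{eq:two}
u_1\not\equiv0\qquad\text{and}\qquad u_i\not\equiv0\ \text{ for some }i\ge2.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:limit}
Assume (D1)--(D2) and (H1)--(H3), and let $\lambda$ and $\E$ be as in
Theorem \ref{th:partition}. For every $\vk>0$ the functional $I$ attains
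its minimum on $X$, and every minimizer has nonnegative components and
satisfies \eqref{eq:two}. If $\vk_n\to\infty$ and $U_n$ are
corresponding minimizers, then a subsequence converges strongly in $X$
to a minimizer of $\En$ on $\U$, which also satisfies \eqref{eq:two}.
\end{theorem}

Theorem \ref{th:partition} contains \cite[Theorem 2.3]{cf}, and the case
$k=2$ of Theorem \ref{th:limit} contains \cite[Theorem 2.4]{cf}. Those
statements assert that $\eps_0$ is independent of $\lambda$, but the
estimate that proves them in \cite{cf} requires $\lambda\eps_i^2$ to be
small. Our proof gives the uniformity as stated.

\section{Preliminary results}

The first lemma is the usual direct method.

\begin{lemma}\label{l:exist}
Assume (H1)--(H2). Then $I$ has a minimizer on $X$, and $\En$ has a
minimizer on $\U$. Every minimizer of $I$ takes values in $K$ a.e.\ and
is a weak solution of \eqref{eq:system}.
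\end{lemma}

\begin{proof}
Write $I(U)=\int_\Omega\big(\frac12|\nabla U|^2+W(U)\big)$, where
$W(s)=\vk H(s)-\lambda\sum_iF_i(s_i)$ is of class $C^1$ and
$W\ge-2\lambda\alpha$. A minimizing sequence is bounded in $X$, so a
subsequence converges weakly and a.e. By weak lower semicontinuity of
the norm and Fatou's lemma, the limit is a minimizer. The same argument
applies to $\En$ on $\U$, since the constraints pass to a.e.\ limits.

Let $P:\R^k\to K$ truncate the $i$-th coordinate to $[0,\beta_i]$, for
each $i$. By (F1), (F2) and (H2), moving $s_i$ towards this interval
does not increase $W$. Hence $W\circ P\le W$, and
\[
I(U)\ge I(PU)+\frac12\int_\Omega|\nabla(U-PU)|^2\qquad(U\in X).
\]
A minimizer therefore satisfies $U=PU$. As it is bounded, we may
differentiate $I(U+t\Phi)$ at $t=0$ for $\Phi\in C_c^\infty(\Omega;\R^k)$,
which gives \eqref{eq:system}.
\end{proof}

The second lemma is needed only for the corner. It bounds the cost of
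removing the first species from the set where a supersolution is
nonpositive.

\begin{lemma}\label{l:trunc}
Let $b\in C^2(\R^N)$ satisfy $-\Delta b\ge\lambda M$ in $\Omega$, and
let $0\le u\in H^1_0(\Omega)$. Then $v=\min\{u,b^+\}$ belongs to
$H^1_0(\Omega)$, and
\[
J_1(v)\le J_1(u)+\frac12\int_{\Omega\cap\{b\le0\}}|\nabla b|^2 .
\]
\end{lemma}

\begin{proof}
We have $v\in H^1(\Omega)$ and $0\le v\le u$, so $v\in H^1_0(\Omega)$.
Moreover,
\[
|\nabla v|^2-|\nabla u|^2
=\Big[|\nabla(v-b)|^2-|\nabla(u-b)|^2\Big]-2\nabla b\cdot\nabla(u-v).
\]
On $\{b>0\}$ we have $v-b=\min\{u-b,0\}$, so the bracket is nonpositive
a.e. On $\{b\le0\}$ we have $v=0$, so it is at most $|\nabla b|^2$ a.e.
Since
\[
\int_\Omega\nabla b\cdot\nabla(u-v)=\int_\Omega(-\Delta b)(u-v)
\ge\lambda M\int_\Omega(u-v),
\]
we obtain
\[
\frac12\int_\Omega|\nabla v|^2\le\frac12\int_\Omega|\nabla u|^2
+\frac12\int_{\Omega\cap\{b\le0\}}|\nabla b|^2-\lambda M\int_\Omega(u-v).
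\]
Now add the integral of $-\lambda G(v)\le-\lambda G(u)+\lambda M(u-v)$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{th:system}}\label{s:system}

By Lemma \ref{l:exist}, we only have to show that no component of a
minimizer vanishes identically.

Take $\psi\in C_c^\infty(\Omega)$ with
$\int_\Omega|\nabla\psi|^2<\lambda_0\int_\Omega\psi^2$. Since
$G(t)\sim t^2/2$ as $t\to0^+$, a small positive multiple $w$ of $|\psi|$
satisfies $0\le w\le\beta$ and
\begin{equation}\label{eq:sigma}
\sigma:=\int_\Omega\Big(G(w)-\frac1{2\lambda_0}|\nabla w|^2\Big)>0 .
\end{equation}
For $\lambda>\lambda_0$ it follows that $J_1(w)\le-\lambda\sigma$ and,
for $i\ge2$,
\[
J_i(a_iw)=\frac1k\int_\Omega\Big(\frac{\eps_i^2}2|\nabla w|^2-\lambda G(w)\Big)
\le-\frac{\lambda\sigma}k .
\]
Let $L>0$ be a Lipschitz constant for $H$ on $[0,\beta]^k$. Every
$s\in K$ is within distance $\beta\bar\eps$ of $(s_1,0,\dots,0)$, so
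(H0) gives $0\le H\le L\beta\bar\eps$ on $K$.

Suppose that a minimizer $U$ has $u_i\equiv0$ for some
$i\in\{1,\dots,k\}$. Let $V$ be obtained from $U$ by replacing this
component with $a_iw$. Then $V$ also takes values in $K$, and
\begin{equation}\label{eq:key}
I(V)-I(U)=J_i(a_iw)+\vk\int_\Omega\big(H(V)-H(U)\big)
\le-\frac{\lambda\sigma}k+\vk L\beta|\Omega|\,\bar\eps .
\end{equation}
With $c=\sigma/(kL\beta|\Omega|)$, the right-hand side is negative for
$\bar\eps<\eps_{\lambda,\vk}$. This contradicts minimality.\qed

\begin{remark}\label{rem:after}
a) For $i\ge2$, the bound $H(V)-H(U)\le L\beta_i$ gives \eqref{eq:key}
without (H0). So under (H1)--(H2) alone, every conclusion of Theorem
\ref{th:system} holds except possibly $u_1\not\equiv0$.

b) The proof only needs $\vk|\Omega|\max_KH<\lambda\sigma/k$. For
$g(s)=s-s^2$ ($s\ge0$) and the model interaction we have $\alpha=1/6$
and $\max_KH\le(k-1)\bar\eps^{\,2}/2$. With $w$ and $\lambda_0$ chosen
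as in Section \ref{s:partition}, $\sigma>\alpha|\Omega|/2$. Hence
$\bar\eps^{\,2}\le\lambda/(6k(k-1)\vk)$ suffices in every bounded
domain. This includes the range given for balls in
\cite[Remark 2.2]{cf}.
\end{remark}

\subsection{Proof of Theorem \ref{th:partition}}\label{s:partition}

A minimizer exists by Lemma \ref{l:exist}. It remains to choose
$\lambda_0$ and $\eps_0$ so that, for $\lambda>\lambda_0$ and
$\bar\eps<\eps_0$, the following holds.

\smallskip\noindent{\bf Claim.} \emph{If $U\in X$ has nonnegative
components, $\En(U)<\infty$, and \eqref{eq:two} fails, then
$\En(V)<\En(U)$ for some $V\in\U$.}

\smallskip
Fix $w\in C_c^\infty(\Omega)$ with $0\le w\le\beta$ and $w=\beta$ on a
set of measure greater than $(1-\frac1k)|\Omega|$. Then fix $\lambda_0$
so large that the number $\sigma$ defined in \eqref{eq:sigma} exceeds
$(1-\frac1k)\alpha|\Omega|$.

\smallskip\noindent{\bf Case 1:} $u_1\equiv0$. Since $F_i\le\alpha/k$
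for $i\ge2$,
\[
\En(U)\ge-\Big(1-\frac1k\Big)\lambda\alpha|\Omega|>-\lambda\sigma
\ge\En(w,0,\dots,0).
\]

\smallskip\noindent{\bf Case 2:} $U=(u_1,0,\dots,0)$. We require
$\eps_0\le\delta_0$ and set
\[
\delta=\eps_2\sqrt{\lambda_0/\lambda}<\delta_0,\qquad
b(x)=\frac{\lambda M}{2(m-1)}\big(x_1^2-m|x'|^2-\delta^2\big).
\]
Let $V=(v_1,v_2,0,\dots,0)$, where
\[
v_1=\min\{u_1,b^+\},\qquad v_2(x)=a_2\,w(x/\delta).
\]
By (D2), $v_2$ is supported in $\delta\Omega\subset\Omega$. On
$\delta\Omega$ we have $0\le x_1\le\delta$, hence $b\le0$ and $v_1=0$.
Therefore $V\in\U$. A change of variables gives
\[
J_2(v_2)=\frac{\delta^N}k\int_\Omega
\Big(\frac{\eps_2^2}{2\delta^2}|\nabla w|^2-\lambda G(w)\Big)
=-\frac{\lambda\sigma\delta^N}k .
\]
Next, $-\Delta b=\lambda M\,\frac{m(N-1)-1}{m-1}\ge\lambda M$. On
$\Omega\cap\{b\le0\}$, (D1) yields
\[
x_1^2\le\delta^2+m|x'|^2\le\delta^2+\frac{x_1^2}m,
\qquad\text{so}\qquad
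|x|^2\le2x_1^2\le\frac{2m}{m-1}\,\delta^2 .
\]
As $|\nabla b|\le\frac{m}{m-1}\lambda M|x|$, Lemma \ref{l:trunc} gives
$J_1(v_1)\le J_1(u_1)+C\lambda^2\delta^{N+2}$ with $C=C(N,m,M)>0$. Since
$\lambda\delta^2=\lambda_0\eps_2^2$, we conclude that
\[
\En(V)-\En(U)\le\lambda\delta^N\Big(C\lambda_0\eps_2^2-\frac\sigma k\Big).
\]
This is negative if we take
$\eps_0=\min\{\delta_0,\sqrt{\sigma/(kC\lambda_0)}\}$, which does not
depend on $\lambda$.\qed

\subsection{Proof of Theorem \ref{th:limit}}

\noindent{\bf Coexistence.}
By Lemma \ref{l:exist}, minimizers of $I$ exist and have nonnegative
components. By (H1) and (H3), $\En\le I$ on $X$ and $\En=I$ on $\U$. If
a minimizer $U$ violated \eqref{eq:two}, the Claim would provide
$V\in\U$ with $I(V)=\En(V)<\En(U)\le I(U)$, which is impossible.

\smallskip\noindent{\bf Asymptotic analysis.}
This is the standard penalization argument, used also in
\cite{cf09,cf,kw}. Comparing $U_n$ with $0$ gives
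\[
\int_\Omega\Big(\frac12|\nabla U_n|^2+\vk_nH(U_n)\Big)\le2\lambda\alpha|\Omega| .
\]
Along a subsequence, $U_n\to U$ weakly in $X$ and a.e. The limit takes
values in $K$, and $H(U)=0$ a.e.\ by Fatou's lemma. At a zero of $H$ we
have $\nabla H=0$ by (H1), so by (H3) at most one coordinate is nonzero.
Hence $U\in\U$.

The terms $\int_\Omega F_i$ converge along the subsequence by dominated
convergence. Also $\En(U_n)\le\En(V)$ for every $V\in\U$, by minimality
of $U_n$. Thus
\[
\En(U)\le\liminf_n\En(U_n)\le\limsup_n\En(U_n)\le\En(V)\qquad(V\in\U).
\]
So $U$ minimizes $\En$ on $\U$, and it satisfies \eqref{eq:two} by
Theorem \ref{th:partition}. Taking $V=U$ shows that
$\int_\Omega|\nabla U_n|^2\to\int_\Omega|\nabla U|^2$, so the
convergence is strong.\qed

\begin{thebibliography}{9}

\bibitem{ac} H. W. Alt and L. A. Caffarelli, \emph{Existence and
regularity for a minimum problem with free boundary}, J. Reine Angew.
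Math. {\bf 325} (1981), 105--144.

\bibitem{cf08} M. Conti and V. Felli, \emph{Coexistence and segregation
for strongly competing species in special domains}, Interfaces Free
Bound. {\bf 10} (2008), 173--195.

\bibitem{cf09} M. Conti and V. Felli, \emph{Minimal coexistence
configurations for multispecies systems}, Nonlinear Anal. {\bf 71}
(2009); arXiv:0812.2376.

\bibitem{cf} M. Conti and V. Felli, \emph{Global minimizers of
coexistence for competing species}, arXiv:1002.5003 (2010). All numbering
and comments refer to the arXiv text.

\bibitem{ctv} M. Conti, S. Terracini and G. Verzini, \emph{A variational
problem for the spatial segregation of reaction--diffusion systems},
Indiana Univ. Math. J. {\bf 54} (2005), 779--815.

\bibitem{kw} P.-Z. Kow and C.-H. Wu, \emph{A variational model with
finite carrying capacity for segregated multi-species populations in the
whole Euclidean space}, arXiv:2610.33996 (2026).

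\bibitem{sw} G. Sweers, \emph{A sign-changing global minimizer on a
convex domain}, in: Progress in Partial Differential Equations: Elliptic
and Parabolic Problems, Pitman Res. Notes Math. Ser. {\bf 266}, Longman,
1992.

\end{thebibliography}

\end{document}
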